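\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Jerison-Lee formula and monotone scalar curvature]{The Jerison-Lee formula and contact forms with monotone scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of X. Wang, a contact form of constant scalar curvature on a closed Einstein pseudohermitian manifold is Einstein. We prove that it is enough for the scalar curvature to be a nonincreasing function of the conformal factor. This follows from a rigidity theorem for $-\Delta_bu=f(u)$, with general $f$, on closed Sasakian manifolds with a lower Ricci bound. The constant and the range of exponents in that theorem are optimal. We also show that the pointwise form of monotonicity, which suffices in Riemannian geometry, does not suffice in CR geometry.
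\end{abstract}
\maketitle

\section{Introduction}

Let $(\Sigma^n,\widetilde g)$ be a closed Einstein manifold with $n\geq3$. Let $g=\psi^2\widetilde g$ have scalar curvature $R$ and trace-less Ricci tensor $T$. The argument of Obata \cite{O} gives
\begin{equation}\label{obata}
\int_\Sigma\psi|T|^2dv_g=\frac{(n-2)^2}{2n}\int_\Sigma\langle\nabla R,\nabla\psi\rangle\,dv_g .
\end{equation}
So $g$ is Einstein if $R$ is constant, and equally if $\langle\nabla R,\nabla\psi\rangle\leq0$, for instance if $R$ is a nonincreasing function of $\psi$. Thus Obata's theorem belongs to a family of rigidity theorems for equations $-\Delta u=f(u)$ in which $f$ only has to satisfy a monotonicity condition. We refer to Gidas and Spruck \cite{GS}, to Bidaut-V\'eron and V\'eron \cite{BV} and, for general $f$ on the sphere, to Brezis and Li \cite{BL}.

We study the corresponding question in CR geometry. Throughout, $M$ is a closed connected strictly pseudoconvex CR manifold of dimension $2m+1\geq3$. Components refer to a local unitary frame, the index $0$ stands for the Reeb field, and $\Delta_bu=u_{\alpha,\bar\alpha}+u_{\bar\alpha,\alpha}$. A pseudohermitian structure is \emph{Einstein} if its torsion vanishes and $R_{\alpha\bar\beta}=\rho\,\delta_{\alpha\beta}$ for a constant $\rho$. The standard structure $\theta_c$ on $\mathbb S^{2m+1}$ is normalized so that $\rho=(m+1)/2$. We call a function on the sphere \emph{standard} if it equals
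\[
C\,|\cosh s+(\sinh s)\,z\cdot\bar\xi|^{-2}
\]
for some $C>0$, $s\geq0$ and $\xi\in\mathbb S^{2m+1}$. The CR version of Obata's theorem was proved by Jerison and Lee \cite{JL} for the sphere and by Wang \cite{W1} in general.

\begin{theorem}[\cite{JL,W1}]\label{wang}
Let $\widetilde\theta$ be Einstein and let $\theta=\phi\widetilde\theta$ have constant scalar curvature. Then $\theta$ is Einstein. If $\phi$ is not constant, then a constant multiple of $\widetilde\theta$ is CR isometric to $\theta_c$, and $\phi$ corresponds to a standard function.
\end{theorem}

Later Wang \cite{W2} replaced the Einstein condition by a lower Ricci bound and conjectured a subcritical analogue, which was proved by Ma, Ou and Wu \cite{MOW}.

\begin{theorem}[\cite{W2,MOW}]\label{power}
Let $\widetilde\theta$ be torsion-free with $R_{\alpha\bar\beta}\geq\frac{m+1}2\delta_{\alpha\beta}$. Let $u>0$ solve $-\Delta_bu+\gamma u=u^q$, where $1<q\leq\frac{m+2}m$ and $0<\gamma\leq\frac m{2(q-1)}$. If $u$ is not constant, then $q=\frac{m+2}m$, $\gamma=\frac{m^2}4$, $(M,\widetilde\theta)$ is CR isometric to $(\mathbb S^{2m+1},\theta_c)$, and $u^{2/m}$ corresponds to a standard function.
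\end{theorem}

For Liouville theorems on the Heisenberg group and other noncompact Sasakian manifolds, see \cite{X,MO,CMRW,Z,Li}.

Theorems \ref{wang} and \ref{power} rest on the divergence identity of Jerison and Lee and its variants, whose coefficients are adapted to the power $u^q$. In contrast with \eqref{obata}, when the scalar curvature varies, its gradient enters this identity paired with second derivatives of $\phi$, and the resulting term has no sign. We show that monotonicity is nevertheless sufficient.

\begin{definition}
Two real functions $f_1,f_2$ on $M$ are oppositely ordered if
\[
\big(f_1(p)-f_1(p')\big)\big(f_2(p)-f_2(p')\big)\leq0\quad\text{for all }p,p'\in M.
\]
\end{definition}

This holds whenever $f_1=F(f_2)$ with $F$ nonincreasing. No regularity of $F$ and no bound on its slope is required.

\begin{theorem}\label{geo}
Let $\widetilde\theta$ be Einstein and let $R$ be the scalar curvature of $\theta=\phi\widetilde\theta$. Suppose that $R$ and $\phi$ are oppositely ordered. Then
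\begin{itemize}
\item $R$ is constant and $\theta$ is Einstein;
\item if $\phi$ is not constant, then a constant multiple of $\widetilde\theta$ is CR isometric to $\theta_c$, and $\phi$ corresponds to a standard function.
\end{itemize}
\end{theorem}

This is a special case of our main theorem.

\begin{theorem}\label{main}
Let $\widetilde\theta$ be torsion-free with $R_{\alpha\bar\beta}\geq\rho\,\delta_{\alpha\beta}$, $\rho\in\mathbb R$. Let $\lambda=\frac m{m+1}\rho$ and $0<q\leq\frac{m+2}m$. Suppose that $u$ is a smooth positive function such that
\begin{equation}\label{H}
H=-u^{-q}\Delta_bu-\lambda\int_1^us^{-q}\,ds
\end{equation}
and $u$ are oppositely ordered. If $u$ is not constant, then $q=\frac{m+2}m$, $\rho>0$, $H$ is constant, $(M,\frac{2\rho}{m+1}\widetilde\theta)$ is CR isometric to $(\mathbb S^{2m+1},\theta_c)$, and $u^{2/m}$ corresponds to a standard function.
\end{theorem}

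\begin{corollary}\label{cor}
Let $\widetilde\theta,\lambda,q$ be as in Theorem \ref{main}. Let $u$ be a smooth positive solution of $-\Delta_bu=f(u)$, where $f\in C^1(0,\infty)$ satisfies
\begin{equation}\label{cond}
f'(s)-q\,\frac{f(s)}s\leq\lambda
\end{equation}
on the range of $u$. Then $u$ is constant, apart from the exceptional case in Theorem \ref{main}.
\end{corollary}

Nothing is assumed about the sign or the zeros of $f$. The choice $f(s)=s^q-\gamma s$ gives the whole of Theorem \ref{power}. Under the same conditions on $q$ and $\gamma$, one may replace $s^q$ by $C(1+s)^q$, or by any sum $\sum a_js^{q_j}-\sum b_js^{r_j}$, where $C,a_j,b_j\geq0$ and $q_j\leq q\leq r_j$. Negative exponents $q_j$ are allowed. The case $q=1$ includes $f(s)=\gamma s\log s$ with $\gamma\leq\lambda$.

None of the following three relaxations of the hypotheses is possible.

\begin{proposition}\label{sharp}
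Let $M=\mathbb S^{2m+1}$, $m\geq1$.
\begin{enumerate}
\item Theorem \ref{main} fails for every real $q$ outside $(0,\frac{m+2}m]$.
\item For each $q$ in this interval, it fails if $\lambda$ is replaced by any larger constant.
\item Theorem \ref{geo} fails if one assumes only that $\langle\nabla_bR,\nabla_b\phi\rangle\leq0$ everywhere.
\end{enumerate}
\end{proposition}

The new ingredient is a correction to the Jerison-Lee vector field. Its coefficient is a function of $u$ and $|\nabla_bu|$, obtained by solving a quasilinear transport equation in these two variables. It cancels the term without a sign, however steep $f$ may be. Of Theorem \ref{power} we use only the case $q=\frac{m+2}m$, $\gamma=\frac{m^2}4$, due to Wang, and only to recognize the sphere at the very end.

Section 2 contains the identity and its correction. Theorem \ref{main} and its consequences are proved in Section 3, and Proposition \ref{sharp} in Section 4. The standard facts that we need are listed in the Appendix.

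\section{The Jerison-Lee identity and its correction}

In this section $\widetilde\theta$, $q$ and $u$ are as in Theorem \ref{main}, $u$ is not constant, and $\rho=\frac{m+1}2$, so that $\lambda=\frac m2$. All derivatives and integrals refer to $\widetilde\theta$, and $i=\sqrt{-1}$. Put
\[
\eta=\frac{m+2}{2q}-\frac m2\geq0,\qquad c=\frac m2+\eta,\qquad u=e^{cv}.
\]
Then $c(q-1)=1-\eta$, and the critical exponent corresponds to $\eta=0$. Define
\[
P=-\frac{\Delta_bu}{mcu},\quad\sigma=v_\alpha v_{\bar\alpha},\quad t=v_0,\quad g=\sigma+P-it,\quad S=1+P+\sigma .
\]
In these terms
\begin{gather}
v_{\alpha,\bar\alpha}=-c\sigma-\frac m2P+\frac m2it=-\eta\sigma-\frac m2g,\label{eq}\\
\frac H{mc}=e^{(\eta-1)v}P-\frac12\int_0^ve^{(\eta-1)r}dr.\label{HP}
\end{gather}
Let $\Omega=\{\sigma>0\}$ and $I=(\min v,\max v)$. The set $v(\Omega)$ is an open subset of $I$.

\begin{lemma}\label{mono}
\begin{enumerate}
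\item Almost everywhere on $M\setminus\Omega$, all derivatives of $v$ of positive order vanish. In particular $\Omega\neq\emptyset$.
\item There is a function $\widehat P$ of bounded variation on $I$, smooth on $v(\Omega)$, such that $P=\widehat P(v)$ on $\Omega$ and
\[
\beta:=(1-\eta)\widehat P+\tfrac12-\widehat P'
\]
is a finite nonnegative measure on $I$.
\item If $\eta<1$, then $P>-\frac1{2(1-\eta)}$ on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differential of a smooth function vanishes almost everywhere on its zero set. Applied to the functions $v_\alpha$, this gives $v_{\alpha,\bar\beta}=0$ almost everywhere on $M\setminus\Omega$, and hence $v_0=0$ there by \eqref{c1}. Now apply the same fact repeatedly to $dv$.

(2) The function $F(r)=\max\{H(p):v(p)\geq r\}$ is bounded and nonincreasing. A point $p\in\Omega$ is a limit of points where $v<v(p)$. By the hypothesis and continuity, $H(p)\geq H(p')$ whenever $v(p')\geq v(p)$. Hence $H=F(v)$ on $\Omega$. Restricting to a curve through $p$ transversal to the level sets of $v$ shows that $F$ is smooth near $v(p)$. Define $\widehat P$ from $F$ by the relation \eqref{HP}. Then $F'=-mc\,e^{(\eta-1)r}\beta$, so $\beta$ is finite and nonnegative.

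(3) The function $e^{(\eta-1)v}\big(P+\frac1{2(1-\eta)}\big)$ differs from $H/(mc)$ by a constant. It is positive at a maximum point of $v$, where $P\geq0$, and it is at least as large at every point of $\Omega$.
\end{proof}

On $\Omega$ we write $\beta$ for the smooth function $\beta(v)\geq0$. There
\begin{equation}\label{dP}
dP=P'dv,\qquad P'=(1-\eta)P+\tfrac12-\beta .
\end{equation}

For tensors $X=(X_\alpha)$ and $X'=(X'_\alpha)$ and a function $f$ we use the notation
\[
\partial f=(f_\alpha),\qquad\langle X,X'\rangle=\re X_\alpha\overline{X'_\alpha},\qquad[X]=X_\alpha v_{\bar\alpha}.
\]
With $k=m-1+2\eta$ we set $\Div X=X_{\alpha,\bar\alpha}+k[X]$. Thus $\int_Me^{kv}\Div X=0$ for every $X$ of class $C^1$. Let $\zeta=\frac12-\eta$ and $B=\frac12S-\eta\sigma$, and introduce
\begin{align*}
D_{\alpha\beta}&=v_{\alpha,\beta}-(1-\eta)v_\alpha v_\beta,&D_\alpha&=D_{\alpha\beta}v_{\bar\beta},\\
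E_{\alpha\bar\beta}&=v_{\alpha,\bar\beta}+\eta v_\alpha v_{\bar\beta}+\tfrac12g\,\delta_{\alpha\beta},&E_\alpha&=E_{\alpha\bar\beta}v_\beta,\\
G_\alpha&=it_\alpha+(B-i\zeta t)v_\alpha .
\end{align*}
Up to normalization these are the tensors of \cite{JL} when $\eta=0$ and of \cite{MOW} when $\eta>0$. By \eqref{c1} and \eqref{eq}, $E_{\alpha\bar\beta}$ is Hermitian and trace-less, so $[E]$ is real. The letters $D,E,G$ without indices denote the tensors with one index. We also put
\begin{gather*}
U=D+E,\quad W=D-E+2G,\quad Z=2D-2E+3G,\quad Y=U-\tfrac i2t\,\partial v,\\
\mathcal A=|D_{\alpha\beta}|^2+|E_{\alpha\bar\beta}|^2,\qquad
\mathcal R=R_{\alpha\bar\beta}v_\beta v_{\bar\alpha}-\tfrac{m+1}2\sigma\geq0 .
\end{gather*}
All of these are smooth on $M$.

\begin{lemma}
The following formulas hold on $\Omega$:
\begin{align}
\partial\sigma&=Y+\big((\tfrac12-2\eta)\sigma-\tfrac12P\big)\partial v,\label{ds}\\
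\partial S&=Y+\big(\tfrac12S-\eta(2\sigma+P)-\beta\big)\partial v,\label{dS}\\
\partial\bar g+\eta\bar g\,\partial v&=D+E+G-\beta\,\partial v,\label{dg}\\
\Div\partial v&=(\tfrac m2-1+\eta)\sigma-\tfrac m2P+\tfrac m2it,\label{dv}\\
\Div D&=|D_{\alpha\beta}|^2+\tfrac m2[D]+\tfrac{m+2}2[G-E]+\tfrac m2\beta\sigma+(m+2)\eta\sigma^2+\mathcal R,\label{dD}\\
\Div E&=|E_{\alpha\bar\beta}|^2-\tfrac{m-1}2\big(\overline{[D+G-E]}-\beta\sigma\big),\label{dE}\\
\im\Div G&=-(1+\zeta)\im[G]-\zeta\im[D]+\tfrac m2\beta t.\label{dG}
\end{align}
\end{lemma}

\begin{proof}
We have $\sigma_\alpha=v_{\alpha,\beta}v_{\bar\beta}+v_\beta v_{\bar\beta,\alpha}$ and $v_{\bar\beta,\alpha}=E_{\alpha\bar\beta}-\eta v_\alpha v_{\bar\beta}-\frac12\bar g\delta_{\alpha\beta}$, which gives \eqref{ds}. Formulas \eqref{dS} and \eqref{dg} follow from \eqref{ds} and \eqref{dP}, and \eqref{dv} follows from \eqref{eq}.

By \eqref{c2} and \eqref{eq},
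\begin{align*}
D_{\alpha\beta,\bar\beta}={}&-c\sigma_\alpha-\tfrac m2P'v_\alpha+\tfrac{m+2}2it_\alpha+R_{\alpha\bar\beta}v_\beta\\
&-(1-\eta)\big(E_\alpha-2\eta\sigma v_\alpha-\tfrac{m+1}2gv_\alpha\big).
\end{align*}
Substitute \eqref{dP}, \eqref{ds} and $it_\alpha=G_\alpha-(B-i\zeta t)v_\alpha$. The multiples of $Pv_\alpha$ and $tv_\alpha$ cancel, leaving
\[
D_{\alpha\beta,\bar\beta}=-cD_\alpha+\tfrac{m+2}2(G_\alpha-E_\alpha)+\big(\tfrac m2\beta+(m+2)\eta\sigma-\tfrac{m+1}2\big)v_\alpha+R_{\alpha\bar\beta}v_\beta .
\]
Since $D_{\alpha,\bar\alpha}=D_{\alpha\beta,\bar\beta}v_{\bar\alpha}+|D_{\alpha\beta}|^2+(1-\eta)[D]$, we get \eqref{dD}.

By \eqref{c3} and \eqref{eq}, and then \eqref{ds},
\begin{align*}
E_{\alpha\bar\beta,\beta}&=-\eta\sigma_\alpha-\tfrac{m-1}2(\bar g)_\alpha+\eta\big(D_\alpha+(1-2\eta)\sigma v_\alpha-\tfrac m2\bar gv_\alpha\big)\\
&=-\tfrac{m-1}2\big((\bar g)_\alpha+\eta\bar gv_\alpha\big)-\eta E_\alpha .
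\end{align*}
Since $E_{\alpha,\bar\alpha}=\overline{E_{\alpha\bar\beta,\beta}v_{\bar\alpha}}+|E_{\alpha\bar\beta}|^2-\eta[E]$, formula \eqref{dE} follows from \eqref{dg}.

The Reeb field commutes with $\Delta_b$, so \eqref{eq} gives $\re t_{\alpha,\bar\alpha}=-2c\langle\partial t,\partial v\rangle-\frac m2P't$. Also $B=\frac12(1+P)+\zeta\sigma$ and $\im[\partial\sigma]=\im[D]-\frac12t\sigma$. Therefore
\begin{align*}
\im G_{\alpha,\bar\alpha}={}&-(2c+\zeta)\langle\partial t,\partial v\rangle-\tfrac m2P't+\tfrac m2Bt\\
&+\zeta t\big(c\sigma+\tfrac m2P\big)-\zeta\big(\im[D]-\tfrac12t\sigma\big).
\end{align*}
Now $\langle\partial t,\partial v\rangle=\im[G]+\zeta t\sigma$. The multiples of $t\sigma$ cancel, and the remaining multiples of $t$ add up to $\frac m2\beta t$. As $k=2c-1$, this proves \eqref{dG}.
\end{proof}

For $\eta=\beta=0$ the next formula is the Jerison-Lee identity, written with respect to the background structure as in \cite{W2}. Related identities for subcritical powers appear in \cite{MO,MOW}.

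\begin{proposition}
Let $V=SU-it(Z+\eta\sigma\,\partial v)$. Then on $\Omega$
\begin{equation}\label{JL}
\begin{split}
\re\Div V={}&S(\mathcal A+\mathcal R)+|U|^2+\langle Z,G\rangle\\
&+\beta\Big\{(m-\tfrac12)S\sigma+\tfrac{3m}2t^2-\langle U,\partial v\rangle\Big\}\\
&+\eta\Big\{\langle2\sigma W-(2\sigma+P)U,\partial v\rangle+\big((m+2)S-B\big)\sigma^2+\tfrac{m+1}2\sigma t^2\Big\}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For a real function $f$, the product rule and the definition of $G$ give
\begin{align*}
\re\Div(fX)&=f\re\Div X+\langle X,\partial f\rangle,\\
\re\Div(-itX)&=\langle X,G\rangle-B\langle X,\partial v\rangle+t\im\big(\Div X+\zeta[X]\big).
\end{align*}
From \eqref{dv}--\eqref{dG} we obtain
\begin{gather}
\re\Div U=\mathcal A+\mathcal R+\tfrac12\langle Z-U,\partial v\rangle+(m-\tfrac12)\beta\sigma+(m+2)\eta\sigma^2,\label{dU}\\
\re\Div(-it\,\partial v)=\langle G,\partial v\rangle-B\sigma+\tfrac m2t^2,\label{dt}
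\end{gather}
and $\im(\Div Z+\zeta[Z])=(\frac12+\eta)\im[D]+\frac{3m}2\beta t$. Using \eqref{ds}, \eqref{dS} and $\langle U,it\,\partial v\rangle=t\im[D]$, we find
\begin{align*}
\re\Div(SU)={}&S\re\Div U+|U|^2-\tfrac12t\im[D]\\
&+\big(\tfrac12S-\eta(2\sigma+P)-\beta\big)\langle U,\partial v\rangle,\\
\re\Div(-itZ)={}&\langle Z,G\rangle-(\tfrac12S-\eta\sigma)\langle Z,\partial v\rangle+(\tfrac12+\eta)t\im[D]+\tfrac{3m}2\beta t^2,\\
\re\Div(-it\sigma\,\partial v)={}&\sigma\langle G,\partial v\rangle-B\sigma^2+\tfrac{m+1}2\sigma t^2-t\im[D].
\end{align*}
Add the first two formulas and $\eta$ times the third, and note that $Z+G=2W$.
\end{proof}

The obstacle in \eqref{JL} is the term $-\beta\langle U,\partial v\rangle$. It cannot be absorbed by the squares, since there is no upper bound for $\beta$. We remove it with the help of the following weight.

\begin{lemma}\label{weight}
Let $\eta\leq\frac1{12}$ and let $\mu:\mathbb R\to(0,\infty)$ be smooth, bounded and nonincreasing. There is a $C^1$ function $x(s,r)$ on $\mathbb R\times v(\Omega)$ such that $0\leq x\leq\beta(I)$, $x_s\geq0$ and
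\begin{equation}\label{transport}
x_r+b\,x_s=\beta(r)-\mu(s)x,
\end{equation}
where $b=(\frac12-2\eta)s-\frac12\widehat P(r)+\frac m2\big(1+\widehat P(r)+s+2x\big)$.
\end{lemma}

\begin{proof}
We use characteristics, with $\tau=1+\widehat P+x$ as the unknown so that $\widehat P$ is not differentiated. Let $r_0=\min v$. For $\xi\in\mathbb R$ consider on $I$ the system
\[
\frac{ds}{dr}=b,\qquad\frac{d\tau}{dr}=(1-\eta)\widehat P+\frac12-\mu(s)x,\qquad x=\tau-1-\widehat P,
\]
with $s(r_0)=\xi$ and $\tau(r_0)=1+\widehat P(r_0+)$. The right-hand sides are measurable in $r$. They are smooth and of at most linear growth in $(s,\tau)$, uniformly in $r$. Hence there is a unique Lipschitz solution on all of $I$, and it is $C^1$ in $\xi$.

Along a solution, $dx+\mu x\,dr=\beta\geq0$ as measures and $x(r_0+)=0$. An integrating factor shows that $0\leq x\leq\beta(I)$ wherever $\widehat P$ is continuous, in particular almost everywhere and on $v(\Omega)$. The derivatives with respect to $\xi$ have initial values $s_\xi=1$, $\tau_\xi=0$ and satisfy
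\[
\frac{ds_\xi}{dr}=\Big(\frac{m+1}2-2\eta\Big)s_\xi+m\tau_\xi,\qquad
\frac{d\tau_\xi}{dr}=-\mu'(s)x\,s_\xi-\mu(s)\tau_\xi .
\]
The off-diagonal coefficients are nonnegative, so $s_\xi,\tau_\xi\geq0$. The first equation then gives $s_\xi\geq1$. Therefore $(\xi,r)\mapsto(s,r)$ is a $C^1$ diffeomorphism of $\mathbb R\times v(\Omega)$. As a function of $(s,r)$, $x$ satisfies \eqref{transport}, and $x_s=\tau_\xi/s_\xi\geq0$.
\end{proof}

\begin{proposition}\label{key}
Let $\eta\leq\frac1{12}$ and $\varepsilon>0$. Choose $\mu$ in Lemma \ref{weight} so that $\mu(s)=2m+\frac m{2s}$ for $s\geq\varepsilon$. On $\Omega$ let $x=x(\sigma,v)$ and
\[
V'=xY-\frac m2x(S+x)\,\partial v .
\]
Then on the set $\{\sigma\geq\varepsilon\}$
\[
\re\Div(V+V')\geq\frac1{22}\mathcal A+|G|^2 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{mono}(3),
\begin{equation}\label{lower}
1+P\geq\tfrac5{11},\qquad|P|\leq\tfrac65(1+P).
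\end{equation}
Let $\kappa=\frac m2(S+2x)$. By the product rule,
\begin{align*}
\re\Div V'={}&x\re\Div Y+\langle Y-\kappa\,\partial v,\partial x\rangle\\
&-\tfrac m2x\langle\partial S,\partial v\rangle-\tfrac m2x(S+x)\re\Div\partial v .
\end{align*}
Equations \eqref{ds} and \eqref{transport} give $\partial x=x_s(Y-\kappa\,\partial v)+(\beta-\mu x)\partial v$. Since $x_s\geq0$ and $\langle Y,\partial v\rangle=\langle U,\partial v\rangle$,
\[
\langle Y-\kappa\,\partial v,\partial x\rangle\geq(\beta-\mu x)\big(\langle U,\partial v\rangle-\kappa\sigma\big).
\]
By \eqref{dU} and \eqref{dt},
\[
\re\Div Y\geq\mathcal A+\langle W-\tfrac12U,\partial v\rangle+(m-\tfrac12)\beta\sigma-\tfrac12B\sigma .
\]
Insert these two inequalities, together with \eqref{dS} and \eqref{dv}, and add \eqref{JL}. The terms $\beta\langle U,\partial v\rangle$ cancel, and the total coefficient of $\beta$ is
\[
(m-\tfrac12)(S+x)\sigma+\tfrac{3m}2t^2-\kappa\sigma+\tfrac m2x\sigma=\tfrac{m-1}2(S+x)\sigma+\tfrac{3m}2t^2\geq0 .
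\]
For the quadratic terms we use $\sigma\mathcal A\geq|D|^2+|E|^2$ and
\[
|D|^2+|E|^2+|U|^2+\langle Z,G\rangle=\tfrac32|U|^2+\tfrac12|W|^2+|G|^2 .
\]
Since $(m+2)S-B\geq\frac52S$, we arrive at
\begin{equation}\label{three}
\re\Div(V+V')\geq Q+|G|^2+T_1+T_2,
\end{equation}
where
\begin{align*}
Q&=(1+P+x)\mathcal A+\tfrac32|U|^2+\tfrac12|W|^2,\\
T_1&=\eta\big\{\langle2\sigma W-(2\sigma+P)U,\partial v\rangle+\tfrac52S\sigma^2\big\},\\
T_2&=x\big\{\langle W-(\mu+\tfrac{m+1}2)U,\partial v\rangle+N\big\},\\
N&=\mu\kappa\sigma-\tfrac12B\sigma-\tfrac m2\sigma\big(\tfrac12S-\eta(2\sigma+P)\big)\\
&\quad-\tfrac m2(S+x)\big((\tfrac m2-1+\eta)\sigma-\tfrac m2P\big).
\end{align*}
As $\mathcal A\geq|U|^2/(2\sigma)$, completing squares gives, for $\vartheta>0$ and real $a_1,a_2$,
\begin{equation}\label{CS}
\vartheta Q+\langle a_1W+a_2U,\partial v\rangle\geq-\frac1{2\vartheta}\Big(a_1^2\sigma+\frac{a_2^2\sigma^2}{3\sigma+1+P+x}\Big).
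\end{equation}

We first treat $T_1$. By the Cauchy-Schwarz inequality and \eqref{lower},
\[
4\sigma+\frac{(2\sigma+P)^2}{3\sigma+1+P}\leq\frac{16}3\sigma+\frac{P^2}{1+P}\leq\frac{16}3S .
\]
Hence \eqref{CS} and $\eta\leq\frac1{12}$ yield
\begin{equation}\label{T1}
\tfrac1{10}Q+T_1\geq\big(\tfrac52-\tfrac{80}3\eta\big)\eta S\sigma^2\geq0 .
\end{equation}

To treat $T_2$, let $L=3\sigma+\frac12$. Since $\mu\sigma=2m\sigma+\frac m2$, we have
\[
\Big(\mu+\frac{m+1}2\Big)\sigma\leq mL,\qquad3\sigma+1+P+x\geq\frac{10}{11}(L+x).
\]
Moreover $xL/(L+x)\leq(L+9x)/16$, because $(L-3x)^2\geq0$. As $\frac58\cdot\frac{11}{160}<\frac1{20}$, inequality \eqref{CS} gives $\frac45Q+T_2\geq x(N-N')$, where
\begin{align*}
N'&=\tfrac58x\sigma+\tfrac{m^2}{20}L(L+9x)\\
&=\tfrac{m^2}{20}\big(9\sigma^2+3\sigma+\tfrac14\big)+x\Big(\big(\tfrac{27}{20}m^2+\tfrac58\big)\sigma+\tfrac9{40}m^2\Big).
\end{align*}
On the other hand, expanding the definition of $N$ gives
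\begin{align*}
N={}&\tfrac14S\big((3m^2+m-1)\sigma+m^2(1+P)\big)+\tfrac\eta2\sigma\big((m+1)\sigma-m\big)\\
&+\tfrac m4x\big((7m+2-2\eta)\sigma+m(2+P)\big).
\end{align*}
Using $S\geq2\eta$, $3m^2-1\geq2m^2$ and \eqref{lower}, we obtain
\[
N\geq\tfrac{m^2}4\big(\sigma+\tfrac5{11}\big)\big(2\sigma+\tfrac5{11}\big)+x\Big(\big(\tfrac74m^2+\tfrac14\big)\sigma+\tfrac14m^2\Big).
\]
Each coefficient of this polynomial in $\sigma$ and $x$ is at least the corresponding coefficient of $N'$. So $\frac45Q+T_2\geq0$. Together with \eqref{three} and \eqref{T1}, this shows that $\re\Div(V+V')\geq\frac1{10}Q+|G|^2$. Finally $Q\geq\frac5{11}\mathcal A$ by \eqref{lower}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ is not constant, and let $p_0$ be a maximum point of $u$. If $\rho\leq0$ and $u(p)<u(p_0)$, the inequality $H(p)\geq H(p_0)$ gives
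\[
-(u^{-q}\Delta_bu)(p)\geq-\lambda\int_{u(p)}^{u(p_0)}s^{-q}ds\geq0 .
\]
Then $\Delta_bu\leq0$ on all of $M$, which forces $u$ to be constant. Hence $\rho>0$. Multiplying $\widetilde\theta$ by a positive constant divides $\Delta_b$, $\rho$ and $H$ by that constant. So we may assume $\rho=\frac{m+1}2$ and use the notation of Section 2.

\smallskip
\emph{Case 1: $\eta>\frac1{12}$.} Here the classical method of \cite{GS,BV} is sufficient; compare \cite{X}. Set $\beta=0$ outside $\Omega$. By Lemma \ref{mono}(1), formulas \eqref{dg}, \eqref{dD} and \eqref{dE} then hold almost everywhere on $M$. Let $J=\langle D+G-E,\partial v\rangle-\beta\sigma$. We claim that
\begin{equation}\label{J}
\int_Me^{kv}J\geq0 .
\end{equation}
For $m\geq2$ this follows by integrating \eqref{dE}. For $m=1$ we have $E=0$ and $e^{kv}=\psi^2$, where $\psi=e^{\eta v}$. By \eqref{eq}, $\psi_{\bar1,1}=-\frac\eta2\psi\bar g$. Thus \eqref{dg} and Proposition \ref{paneitz} in the Appendix give
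\[
\eta\int_M\psi^2J=\re\int_M(\psi\bar g)_1\psi_{\bar1}=\frac2\eta\re\int_M(\psi_{\bar1,1})^2\geq0,
\]
which proves \eqref{J}. Since $|[D]|\leq|D_{\alpha\beta}|\,\sigma$, formula \eqref{dD} implies
\begin{align*}
\re\Div D&=|D_{\alpha\beta}|^2-\re[D]+\tfrac{m+2}2J+(m+1)\beta\sigma+(m+2)\eta\sigma^2+\mathcal R\\
&\geq\tfrac{m+2}2J+\big((m+2)\eta-\tfrac14\big)\sigma^2 .
\end{align*}
The last coefficient is positive. Integrating against $e^{kv}$ gives $\sigma\equiv0$, a contradiction.

\smallskip
\emph{Case 2: $0\leq\eta\leq\frac1{12}$.} Take a smooth function $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and let $\chi_\varepsilon=\chi(\sigma/\varepsilon)$. With $V'$ as in Proposition \ref{key}, $V+\chi_\varepsilon V'$ is of class $C^1$ on $M$. The divergence theorem gives
\[
\int_Me^{kv}\chi_\varepsilon\Big(\frac1{22}\mathcal A+|G|^2\Big)\leq-\int_Me^{kv}(1-\chi_\varepsilon)\re\Div V-\int_Me^{kv}\langle V',\partial\chi_\varepsilon\rangle .
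\]
Let $\varepsilon\to0$. The field $V$ is smooth, does not depend on $\varepsilon$, and vanishes almost everywhere on $M\setminus\Omega$. So $\Div V$ also vanishes almost everywhere there, and the first integral on the right tends to $0$. The bound $0\leq x\leq\beta(I)$ is independent of $\varepsilon$, so $|V'|+|\partial\sigma|\leq C\sqrt\sigma$ uniformly in $\varepsilon$. The second integral is therefore bounded by a constant times the volume of $\{\varepsilon\leq\sigma\leq2\varepsilon\}$, which tends to $0$.

It follows that $D_{\alpha\beta}$, $E_{\alpha\bar\beta}$ and $G$ vanish on the nonempty open set $\Omega$. There \eqref{dD} becomes
\[
\tfrac m2\beta\sigma+(m+2)\eta\sigma^2+\mathcal R=0 .
\]
Hence $\eta=0$, that is $q=\frac{m+2}m$, and $\beta=0$ on $\Omega$. Thus $dH=0$ on $\Omega$. By Lemma \ref{mono}(1), $dH=0$ almost everywhere on $M\setminus\Omega$ as well. So $H$ is constant, which means that
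\[
-\Delta_bu+\frac{m^2}4u=Cu^{(m+2)/m}
\]
for a constant $C$. Integration shows that $C>0$. The remaining assertions follow from the critical case of Theorem \ref{power}, applied to $C^{m/2}u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
Write $\phi=u^{2/m}$ and $q=\frac{m+2}m$. The scalar curvature of $\widetilde\theta$ is $m\rho$, so \eqref{conf} gives $R=\frac{2(m+1)}mH+m\rho$. Hence $H$ and $u$ are oppositely ordered. By Theorem \ref{main}, $H$ is constant, whether or not $u$ is. So $R$ is constant and Theorem \ref{wang} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $H=F(u)$ with $F'(s)=s^{-q}\big(f'(s)-qf(s)/s-\lambda\big)$. By \eqref{cond}, $F$ is nonincreasing on the range of $u$.
\end{proof}

\section{Examples on the sphere}

We prove Proposition \ref{sharp}. On $(\mathbb S^{2m+1},\theta_c)$ we have $\lambda=\frac m2$. The operator $-\Delta_b$ acts on spherical harmonics of bidegree $(j,l)$ as multiplication by $jl+\frac m2(j+l)$. In particular, the kernel of $\Delta_b+\frac m2$ consists of the real linear functions. Write $z=y_1+iy_2$ for the first complex coordinate. In this section integrals are taken with respect to the invariant probability measure.

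\smallskip
(1) For $q=0$ take $u=1+\frac12y_1$, for which $H=0$. For $q<0$ or $q>\frac{m+2}m$ we use bifurcation, as is done in the Riemannian case in \cite{BL}. Consider
\[
-\Delta_bu=\Lambda\,\frac{u^q-u}{q-1}
=\Lambda\Big((u-1)+\frac q2(u-1)^2+\frac{q(q-2)}6(u-1)^3+\cdots\Big).
\]
For a positive solution $H=(\Lambda-\frac m2)\int_1^us^{-q}ds$, so it suffices to find a nonconstant one with $\Lambda<\frac m2$.

We work in the Folland-Stein H\"older spaces \cite{FS}, with functions invariant under complex conjugation and under the action of $U(m)$ on the last $m$ coordinates. There $\Delta_b+\frac m2$ is Fredholm of index zero, with kernel and cokernel spanned by $y_1$. The theorem on bifurcation from a simple eigenvalue \cite{CR} gives a smooth curve of solutions
\[
u=1+\varepsilon y_1+\varepsilon^2qw+O(\varepsilon^3),\qquad\Lambda=\frac m2\big(1+\varepsilon\Lambda_1+\varepsilon^2\Lambda_2+O(\varepsilon^3)\big),
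\]
with $\int wy_1=0$. These solutions are smooth by subelliptic regularity. At order $\varepsilon^2$ we find $\Lambda_1=0$ and $-(\Delta_b+\frac m2)w=\frac m4y_1^2$, so
\[
w=\frac14\re z^2+\frac m{4(m+2)}\Big(|z|^2-\frac1{m+1}\Big)-\frac1{4(m+1)} .
\]
Pairing the terms of order $\varepsilon^3$ with $y_1$ gives
\[
\Lambda_2\int y_1^2+q^2\int y_1^2w+\frac{q(q-2)}6\int y_1^4=0 .
\]
The three integrals are $\frac1{2(m+1)}$, $\frac{m-2}{8(m+1)(m+2)^2}$ and $\frac3{4(m+1)(m+2)}$. Therefore
\[
\Lambda_2=\frac{q(m+2-mq)}{2(m+2)^2}<0,
\]
and $\Lambda<\frac m2$ for small $\varepsilon\neq0$.

\smallskip
(2) The function $u=1+\varepsilon y_1$ solves $-\Delta_bu=f(u)$ with $f(s)=\frac m2(s-1)$. On its range $f'(s)-qf(s)/s=\frac m2+O(\varepsilon)$. If $\lambda$ is replaced by a constant larger than $\frac m2$, then for small $\varepsilon\neq0$ the function $H$ is a strictly decreasing function of $u$. Neither $u$ nor $H$ is constant.

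\smallskip
(3) On functions of $z$ alone,
\[
\Delta_b=(1-|z|^2)\partial_z\partial_{\bar z}-\frac m2(z\partial_z+\bar z\partial_{\bar z}).
\]
Hence for two such functions
\begin{equation}\label{disc}
\langle\nabla_bf_1,\nabla_bf_2\rangle=\tfrac14(1-|z|^2)\,\nabla f_1\cdot\nabla f_2,
\end{equation}
where $\nabla$ is the Euclidean gradient in $(y_1,y_2)$. The sign of the left side does not depend on the contact form. Fix $a>6m+13$ and let
\[
K=y_1-(m+2)\,y_2^2\,(a+2y_1).
\]
Since $\int y_1^2y_2^2=\frac1{4(m+1)(m+2)}$, the function $K$ is orthogonal to $y_1$. By parity it is orthogonal to $y_2$. The symmetric operator $\Delta_b$ preserves the polynomials of degree at most $3$ in $y_1,y_2$. So there is such a polynomial $h$ with $-(\Delta_b+\frac m2)h=K$. Set
\[
\widetilde\theta=|a-z|^{-2}\theta_c,\qquad\theta=(1+\varepsilon h)^{2/m}\theta_c .
\]
The form $\widetilde\theta$ is Einstein, being a constant multiple of the pull-back of $\theta_c$ by a CR automorphism. The scalar curvature $R$ of $\theta$ and the factor $\phi=\theta/\widetilde\theta$ are functions of $z$. By \eqref{conf},
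\[
R=\frac{m(m+1)}2+\frac{2(m+1)}m\varepsilon K+O(\varepsilon^2),\qquad\phi=|a-z|^2+O(\varepsilon)
\]
in $C^1$ of the closed unit disc. On this disc
\[
\nabla K\cdot\nabla|a-z|^2=2\big(y_1-a-6(m+2)y_1y_2^2\big)<0 .
\]
Thus $\nabla R\cdot\nabla\phi<0$ for small $\varepsilon>0$, and \eqref{disc} gives $\langle\nabla_bR,\nabla_b\phi\rangle\leq0$ on the whole sphere. But $R$ is not constant, so $\theta$ is not Einstein. This completes the proof of Proposition \ref{sharp}.

\section{Appendix}

If $\widetilde\theta$ has scalar curvature $\widetilde R$ and sub-Laplacian $\Delta_b$, then the scalar curvature of $u^{2/m}\widetilde\theta$ is
\begin{equation}\label{conf}
R=u^{-(m+2)/m}\Big(-\frac{2(m+1)}m\Delta_bu+\widetilde Ru\Big).
\end{equation}
In the torsion-free case the commutation relations of Lee \cite{Lee} give the following.

\begin{proposition}
If the torsion vanishes, then every smooth function $f$ satisfies $f_{0,\alpha}=f_{\alpha,0}$, $\Delta_b(f_0)=(\Delta_bf)_0$ and
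\begin{gather}
f_{\alpha,\beta}=f_{\beta,\alpha},\qquad f_{\alpha,\bar\beta}-f_{\bar\beta,\alpha}=i\delta_{\alpha\beta}f_0,\label{c1}\\
f_{\alpha,\beta\bar\beta}=f_{\beta,\bar\beta\alpha}+if_{0,\alpha}+R_{\alpha\bar\beta}f_\beta,\label{c2}\\
f_{\alpha,\bar\beta\beta}=f_{\beta,\bar\beta\alpha}-(m-1)if_{0,\alpha}.\label{c3}
\end{gather}
\end{proposition}

The last fact is the well-known nonnegativity of the CR Paneitz operator in the torsion-free case. We recall the short argument.

\begin{proposition}\label{paneitz}
If $m=1$ and the torsion vanishes, then $\int_M(f_{\bar1,1})^2\geq0$ for every smooth real function $f$.
\end{proposition}

\begin{proof}
The operators $\Box f=-f_{\bar1,1}$ and $\overline\Box f=-f_{1,\bar1}$ are symmetric and nonnegative. Both are linear combinations of $\Delta_b$ and the Reeb field. So they commute with each other and with the elliptic operator $f\mapsto\Delta_bf+f_{0,0}$, whose eigenspaces are finite dimensional. Hence $L^2(M)$ has an orthonormal basis of smooth common eigenfunctions of $\Box$ and $\overline\Box$. Expanding $f$ in this basis gives $\int_M(f_{\bar1,1})^2=(\Box f,\overline\Box f)_{L^2}\geq0$.
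\end{proof}

\end{document}
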